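\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6.3in,8.8in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\del}{\partial}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\geqv}{g_4^{\mathrm{e}}}
\newcommand{\gse}{g_4^{\mathrm{se}}}
\newcommand{\getop}{g_4^{\mathrm{e,top}}}
\newcommand{\gsetop}{g_4^{\mathrm{se,top}}}

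\begin{document}

\title{Freely periodic ribbon knots with large equivariant slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle and Musyt asked whether a freely periodic knot can be slice without being equivariantly slice. We show that this happens for every free action of $\Z/p$ on $S^3$, $p\geq 2$. For each $n$ we construct an invariant ribbon knot that is topologically equivariantly slice and has smooth equivariant slice genus $pn$. When $p$ is even, we also construct invariant ribbon knots of arbitrarily large topological equivariant slice genus. As an application, we find knots in $\RP^3$ with arbitrarily large Rasmussen invariant whose lifts to $S^3$ are ribbon knots. This answers a question of Manolescu and Willis.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MW}, Manolescu and Willis extended Rasmussen's $s$-invariant \cite{Ras} to links in $\RP^3$ and applied it to the concordance of freely periodic knots. Recall that a knot $\tK\subset S^3$ is \emph{freely $p$-periodic} if it is invariant under a free action of $\Z/p$. By geometrization we may take the action to be linear. Then $\tK$ is the preimage of a knot $K$ in a lens space $L$, and $K$ generates $\pi_1(L)$. Boyle and Musyt studied the invariant surfaces bounded by such knots, and raised the following problem.

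\begin{question}[{\cite[Question 1]{BM}}]\label{q:BM}
Is there a freely periodic knot that is slice but not equivariantly slice?
\end{question}

The question was open even for $p=2$ and the linear action on $B^4$. In that form it is \cite[Question 6.8]{MW}. Manolescu and Willis pointed out that it would be enough to find a homologically essential knot in $\RP^3$ with nonzero $s$-invariant and slice lift. By a computer search they found pairs of freely $2$-periodic knots that are concordant, but not by a concordance invariant under the linear action \cite[Theorem 1.9]{MW}. These pairs do not give slice examples, because freely periodic knots have no equivariant connected sum.

In this paper we answer both questions, for every free cyclic action. Our lower bounds allow any extension of the action over any homology ball, so we use the following definition.

\begin{definition}
Let $\tK$ be a freely periodic knot. Its \emph{equivariant slice genus} $\geqv(\tK)$ is the least genus of a smooth, connected, oriented surface with boundary $\tK$, lying in an integral homology $4$-ball and invariant under some smooth extension of the action. Its \emph{standardly equivariant slice genus} $\gse(\tK)$ is defined in the same way, using only $B^4$ with the linear action. Replacing smooth surfaces and actions by locally flat surfaces and actions that are locally linear on the pair, we obtain $\getop(\tK)$ and $\gsetop(\tK)$.
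\end{definition}

The genus considered in \cite{BM} uses $B^4$ with arbitrary smooth extensions, so it lies between $\geqv$ and $\gse$.

\begin{theorem}\label{thm:main}
Fix a free action of $\Z/p$ on $S^3$, with $p\geq 2$. For every $n\geq 0$ there is an invariant ribbon knot $\tK_n$ such that
\[
\geqv(\tK_n)=\gse(\tK_n)=pn,\qquad \gsetop(\tK_n)=0 .
\]
\end{theorem}

A finite equivariant slice genus is always a multiple of $p$ (Lemma~\ref{lem:quotient}), so every possible finite value occurs. The knots in Theorem~\ref{thm:main} are smoothly slice and topologically equivariantly slice, but for $n>0$ they are not smoothly equivariantly slice. For even periods, Question~\ref{q:BM} also has a positive answer in the topological category.

\begin{theorem}\label{thm:top}
Fix a free action of $\Z/p$ on $S^3$, with $p$ even. For every $n\geq0$ there is an invariant ribbon knot $\tK$ with $\getop(\tK)=pn$.
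\end{theorem}

For $p=2$, the examples of Theorem~\ref{thm:main} are of the kind sought in \cite{MW}.

\begin{theorem}\label{thm:s}
Let $p=2$, and let $K_n\subset\RP^3$ be the quotient of the ribbon knot $\tK_n$ from Theorem~\ref{thm:main}. Then $s(K_n)=2n$.
\end{theorem}

The same phenomenon occurs in the concordance class of every freely periodic knot.

\begin{theorem}\label{thm:every}
Let $\tK$ be a freely $p$-periodic knot, $p\geq 2$. There are a constant $C$ and knots $\tK^{(n)}$, $n\geq0$, invariant under the same action, with the following properties.
\begin{enumerate}[(a)]
\item There is a ribbon concordance from $\tK$ to $\tK^{(n)}$.
\item There is a locally flat concordance from $\tK$ to $\tK^{(n)}$ in $I\times S^3$ that is invariant under the product action.
\item Every smooth, connected, invariant cobordism from $\tK$ to $\tK^{(n)}$ has genus at least $pn-C$. This holds in any homology $I\times S^3$, for any smooth action that extends the given one on both ends.
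\end{enumerate}
In particular, the concordance class of $\tK$ contains infinitely many equivariant concordance classes.
\end{theorem}

Let us describe the construction. Our knots are satellites, formed in the lens space, with patterns of winding number one. For Theorems~\ref{thm:main}, \ref{thm:s} and \ref{thm:every} the patterns do not depend on $p$. Write $V=S^1\times D^2$, and for a pattern $P\subset V$ let $P(O)\subset S^3$ be the untwisted satellite of the unknot.

\begin{theorem}\label{thm:pattern}
For every $n\geq0$ there is a pattern $P_n\subset V$ of winding number one such that:
\begin{enumerate}[(a)]
\item for every $p\geq2$, there is a ribbon concordance from the core to the preimage of $P_n$ in the $p$-fold cover of $V$;
\item $\tau(P_n(O))=n$ and $s(P_n(O))=2n$, and there is a smooth cobordism of genus $n$ in $I\times V$ from the core to $P_n$;
\item $P_n$ is topologically concordant to the core in $I\times V$.
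\end{enumerate}
\end{theorem}

The pattern is the core of $V$, banded to the boundaries of $n$ punctured tori. Each punctured torus has two core curves, and compressing either one turns it into a disk. In $V$, neither curve can be compressed. In a cover, each lift of a core curve can be compressed, but neighboring lifts of the same curve are clasped and obstruct one another. We get a ribbon disk by making different choices on neighboring sheets, that is, by coloring the vertices of a $p$-cycle. Two colors suffice when $p$ is even. Iterating the construction once provides four colors, which is enough for all $p$. To bound the equivariant genus from below, we cap off the lens space with simply connected $4$-manifolds, which turns the satellite into the classical knot $P_n(O)$.

For symmetries with fixed points, much more was known. Slice periodic knots that are not equivariantly slice appear in the work of Naik \cite{Naik} and Cha--Ko \cite{CK}. Large gaps between the ordinary and equivariant slice genera were found by Boyle--Issa \cite{BI} for periodic knots, and by Dai--Mallick--Stoffregen \cite{DMS} and Miller--Powell \cite{MP} for strongly invertible slice knots. For free involutions, Bates and Parikh \cite{BP} recently proved a rank inequality between the knot Floer homologies of $\tK$ and $K$. By our results, the slice genus of $\tK$ gives no comparable control over that of $K$.

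Several of our steps follow earlier arguments. The computation of $\tau$ and $s$ uses Rudolph's theory of quasipositive surfaces, in the way it is usually applied to iterated Whitehead doubles. The topological concordance comes from the argument of Garoufalidis and Teichner \cite{GT} for knots with trivial Alexander polynomial. Capping off with definite manifolds is in the spirit of Cochran--Gompf \cite{CG}. The proof of Theorem~\ref{thm:s} uses the strategy of \cite{MMSW} and \cite[Section 6.3]{MW}, together with a calculation of Ren \cite{Ren}.

\medskip
\textbf{Organization of the paper.} In Section~\ref{sec:patterns} we construct the patterns and prove parts (a) and (b) of Theorem~\ref{thm:pattern}. In Section~\ref{sec:topological} we prove part (c). In Section~\ref{sec:cobordisms} we obtain genus bounds for cobordisms between satellite knots in lens spaces. In Section~\ref{sec:app} we prove Theorems~\ref{thm:main}--\ref{thm:every} and list some open problems.

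\section{The patterns and their lifts}\label{sec:patterns}

Throughout the paper $I=[0,1]$, all manifolds and surfaces are oriented, and cobordisms between knots are connected. A surface in $I\times M$ is \emph{ribbon} if its projection to $I$ is a Morse function with no local maxima. We normalize the Ozsv\'ath--Szab\'o invariant $\tau$ and the Rasmussen invariant $s$ so that the positive trefoil has $\tau=1$ and $s=2$.

We regard $V=S^1\times D^2$ as an unknotted solid torus in $S^3$, in such a way that the circles $S^1\times\{\mathrm{pt}\}$ are pairwise unlinked. Thus $P(O)$ is simply $P$, viewed in $S^3$. We write $V_p$ for the $p$-fold cover of $V$.

\subsection{A doubling operation}
A chord of $D^2$ cuts $V$ along an annulus into two solid tori $V'$ and $V''$. We identify each of them with $V$, respecting the product structures and orientations. The annulus extends to a sphere in $S^3$, by adding two disks in the complement of $V$.

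Let $x$ be a framed knot in $V$, and let $A(x)$ be the annulus with core $x$ that realizes the framing. Place copies $x'\subset V'$ and $x''\subset V''$ of $x$. Choose an arc in $V$ from $A(x'')$ to $A(x')$ that crosses the dividing annulus once and has interior disjoint from $A(x')\cup A(x'')$. Push a finger of $A(x'')$ along this arc, and lay its tip across $A(x')$ so that the two annuli share a square. Their union is a punctured torus $T(x)\subset V$. We define
\[
\Phi(x)=\del T(x),
\]
with the framing induced by $T(x)$. The choice of arc will not matter. The following properties are immediate.
\begin{enumerate}[(T1)]
\item The curves $x'$ and $x''$ lie on $T(x)$, meet once, and receive their given framings from it. If we push $x''$ off $T(x)$ to the appropriate side and retract the finger, we recover the original framed link $x'\cup x''$.
\item In $S^3$, the surface $T(x)$ is a plumbing of two copies of $A(x)$.
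\item If $x$ is null-homotopic in $V$, then $\pi_1(T(x))\to\pi_1(V)$ is trivial. In particular, $\Phi(x)$ is null-homotopic.
\end{enumerate}

We will apply $\Phi$ to the Whitehead curve $a\subset V$. Its usual diagram in the annulus consists of a long oval that runs once around the annulus, with its two ends hooked together in a clasp. The diagram has two crossings. We choose the clasp so that both are negative, and we give $a$ the blackboard framing. Then $a$ is null-homotopic in $V$, and in $S^3$ it is an unknot with framing $-2$.

\subsection{Lifts}
Fix $p\geq2$, and let $x$ be a framed, null-homotopic knot in $V$. Its preimage in $V_p$ consists of $p$ framed knots $x_j$, $j\in\Z/p$. We number them so that the standard generator of the deck group takes $x_j$ to $x_{j+1}$.

\begin{definition}
A subset $S\subset\Z/p$ is a \emph{ribbon set} for $x$ if the knots $\{1\}\times x_j$, $j\in S$, bound disjoint ribbon disks in $I\times V_p$ over which their framings extend.
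\end{definition}

This does not depend on which lift is called $x_0$. A subset of a ribbon set is again a ribbon set.

\begin{lemma}\label{lem:clasp}
If $S\subset\Z/p$ contains no two elements that differ by $1$, then $S$ is a ribbon set for $a$.
\end{lemma}

\begin{proof}
The diagram of $a$ lifts to a closed chain of $p$ ovals, in which $a_j$ is clasped with $a_{j-1}$ and $a_{j+1}$. Since $p\geq2$, no oval crosses itself. The ovals indexed by $S$ therefore bound disjoint disks in the annulus, and these disks induce the blackboard framing. We push them into $I\times V_p$.
\end{proof}

The next lemma is the main point of the construction.

\begin{lemma}\label{lem:union}
Let $x$ be a framed, null-homotopic knot in $V$. If $S'$ and $S''$ are ribbon sets for $x$, then $S'\cup S''$ is a ribbon set for $\Phi(x)$.
\end{lemma}

\begin{proof}
We may assume that $S'$ and $S''$ are disjoint. By (T3), the surface $T(x)$ has $p$ disjoint lifts $T_j$. Let $x'_j$ and $x''_j$ be the lifts of $x'$ and $x''$ that lie on $T_j$, and set
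\[
z_j=\begin{cases} x'_j & \text{if } j\in S',\\ x''_j & \text{if } j\in S''.\end{cases}
\]
No surface $T_j$ contributes both of its curves, so we can retract the lifted fingers by an isotopy of the framed link $\bigcup z_j$. After this isotopy, the components indexed by $S'$ lie in the preimage $V'_p$ of $V'$, and those indexed by $S''$ lie in the preimage $V''_p$ of $V''$. By hypothesis, these two sublinks bound disjoint ribbon disks in $I\times V'_p$ and in $I\times V''_p$, respectively. Hence the curves $z_j\subset \{1\}\times T_j$ bound disjoint ribbon disks $E_j\subset I\times V_p$, and the framing induced by $T_j$ extends over $E_j$.

For each $j\in S'\cup S''$, remove an annular neighborhood of $z_j$ from $T_j$ and glue in two parallel copies of $E_j$. What remains of $T_j$ is a pair of pants, so the result is a disk with boundary $\del T_j$. Pushing the pair of pants into $I\times V_p$ creates one saddle and no maxima. We have obtained disjoint ribbon disks for the lifts $\del T_j$ of $\Phi(x)$.

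Finally, embed $V_p$ in $S^3$. The framing of $\del T_j$ induced by $T_j$ and the framing that extends over the disk are both the zero framing, so they agree.
\end{proof}

\begin{corollary}\label{cor:all}
The whole of $\Z/p$ is a ribbon set for $\Phi^2(a)=\Phi(\Phi(a))$. If $p$ is even, it is also a ribbon set for $\Phi(a)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:union}, a union of two sets as in Lemma~\ref{lem:clasp} is a ribbon set for $\Phi(a)$, and a union of four such sets is a ribbon set for $\Phi^2(a)$. The set $\Z/p$ is a union of two such sets if $p$ is even, and of three if $p$ is odd.
\end{proof}

\subsection{The classical knots}
We now forget $V$ and view the same knots in $S^3$. Let $\sigma_\omega$ denote the Tristram--Levine signature.

\begin{lemma}\label{lem:classical}
In $S^3$ we have $\tau(\Phi^2(a))=1$ and $s(\Phi^2(a))=2$. Moreover, $\sigma_\omega(\Phi(a))=-2$ for every $\omega\in S^1$ with $|1-\omega|>1/2$.
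\end{lemma}

\begin{proof}
We use four known facts about quasipositive Seifert surfaces.
\begin{enumerate}[(i)]
\item An unknotted annulus with framing at most $-1$ is quasipositive \cite{Rud4}.
\item A plumbing of quasipositive surfaces is quasipositive \cite{Rud5}.
\item A $\pi_1$-injective subsurface of a quasipositive surface is quasipositive \cite{Rud3}.
\item A knot that bounds a quasipositive surface of genus $g$ has $\tau=g$ and $s=2g$ \cite{Liv,Shu}.
\end{enumerate}
By (i), (ii) and (T2), the surface $T(a)$ is quasipositive. The annulus $A(\Phi(a))$ is isotopic to a collar of $\del T(a)$ in $T(a)$, so it is quasipositive by (iii). Using (ii) again, we see that the genus one surface $T(\Phi(a))$ is quasipositive. Its boundary is $\Phi^2(a)$, and (iv) gives the first claim.

In a suitable basis, $T(a)$ has Seifert matrix $M=\left(\begin{smallmatrix}-2&1\\0&-2\end{smallmatrix}\right)$. The Hermitian matrix $(1-\omega)M+(1-\bar\omega)M^{T}$ has negative trace, and its determinant is $|1-\omega|^2\,(4|1-\omega|^2-1)$. This gives the second claim.
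\end{proof}

\subsection{The patterns}\label{sec:defpatterns}
Cut $D^2$ along $n$ parallel chords. This divides $V$ into solid tori $V^0,V^1,\dots,V^n$, listed in order, each of which we identify with $V$. Let $c$ be the core of $V^0$; it is isotopic to the core of $V$.

Given a punctured torus $T\subset V$, place a copy $T^i$ of it in $V^i$ for $i=1,\dots,n$. Join $c$ to $\del T^1$, and $\del T^{i-1}$ to $\del T^i$ for $2\leq i\leq n$, by disjoint bands compatible with the orientations. We require the $i$-th band to lie in $V^{i-1}\cup V^i$, to cross the annulus between them in a single arc, and to miss $c$ and the tori except at its ends. Let $F$ be the union of the tori and the bands. The band sum of $c,\del T^1,\dots,\del T^n$ is a pattern.

\begin{definition}
We denote this pattern by $P_n$ when $T=T(\Phi(a))$, and by $Q_n$ when $T=T(a)$.
\end{definition}

Both patterns have winding number one, and $P_0=Q_0=c$. Attaching $F$ to the cylinder over $c$ gives a cobordism of genus $n$ in $I\times V$ from $c$ to the pattern. We make our choices compatibly as $n$ varies, so that $Q_{n+1}$ is obtained from $Q_n$ by attaching one more torus. In particular, $Q_n$ and $Q_{n+1}$ cobound a surface of genus one.

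\begin{proposition}\label{prop:patterns}
$(a)$ There is a ribbon concordance in $I\times V_p$ from the core to the preimage of $P_n$, for every $p\geq2$. The same is true of $Q_n$ when $p$ is even.

$(b)$ We have $\tau(P_n(O))=n$ and $s(P_n(O))=2n$. If $|1-\omega|>1/2$, then $\sigma_\omega(Q_n(O))=-2n$.
\end{proposition}

\begin{proof}
(a) Let $V^i_p$ be the preimage of $V^i$. By Corollary~\ref{cor:all}, the $p$ lifts of $\del T^i$ bound disjoint ribbon disks in $I\times V^i_p$. Take the union of these $pn$ disks with the cylinder over the preimage of $c$, which lies in $I\times V^0_p$. Then attach the $pn$ lifted bands. They join the $pn+1$ pieces in the pattern of a tree, so the result is a ribbon annulus.

(b) The annuli between the $V^i$ extend to disjoint spheres in $S^3$, and each band crosses one of these spheres once. Hence $P_n(O)$ is the connected sum of $n$ copies of $\Phi^2(a)$, and $Q_n(O)$ is the connected sum of $n$ copies of $\Phi(a)$. Now apply Lemma~\ref{lem:classical}.
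\end{proof}

This proves parts (a) and (b) of Theorem~\ref{thm:pattern}.

\section{Topological concordance}\label{sec:topological}

We write $\lambda$ and $\mu$ for Wall's intersection and self-intersection numbers. We will use the following case of Freedman's disk embedding theorem.

\begin{theorem}[{\cite[Theorem 5.1A]{FQ}; see also \cite{PRT}}]\label{thm:FQ}
Let $N$ be a compact, connected $4$-manifold with abelian fundamental group. Let $f_1,\dots,f_n$ be generically immersed disks in $N$ with disjoint embedded boundaries in $\del N$. Suppose there are framed immersed spheres $g_1,\dots,g_n$ in $N$ such that
\[
\lambda(f_i,g_j)=\delta_{ij},\qquad \lambda(g_i,g_j)=0,\qquad \mu(g_i)=0
\]
for all $i$ and $j$. Then there are disjoint, locally flat disks in $N$ with the same framed boundaries as the $f_i$.
\end{theorem}

\begin{lemma}\label{lem:immersed}
The knot $\{1\}\times\Phi(a)$ bounds a generically immersed disk $h$ in $I\times V$ such that the framing of $\Phi(a)$ extends over $h$, and $\mu(h)=0$ with coefficients in $\Z[\pi_1(V)]$.
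\end{lemma}

\begin{proof}
Since $\Phi(a)$ is null-homotopic, it bounds a generically immersed disk $h$. Let $h^+$ be a push-off of $h$ that agrees with the framing on the boundary, and let $e$ be the relative normal Euler number. Then
\[
\lambda(h,h^+)=\mu(h)+\overline{\mu(h)}+e .
\]
The coefficients of the left hand side are the linking numbers, in the universal cover $\R\times D^2$ of $V$, between one lift of $\Phi(a)$ and the lifts of its push-off. They all vanish, because $T(a)$ lifts to this cover and can be taken disjoint from the push-off.

It follows that $e$ is even, and we can make it zero by adding cusps to $h$. We then have $\mu(h)+\overline{\mu(h)}=0$. Since $\pi_1(V)=\Z$ has no element of order two, this implies $\mu(h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}(c)]
Consider the cobordism of genus $n$ obtained by rounding the corners of
\[
\Sigma=\bigl([0,\tfrac12]\times c\bigr)\cup\bigl(\{\tfrac12\}\times F\bigr)\cup\bigl([\tfrac12,1]\times P_n\bigr).
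\]
Let $N$ be its exterior in $I\times V$. After a small isotopy, the critical points of $\Sigma$ are $2n$ saddles. Hence $N$ is obtained from $I\times(V\setminus\nu(c))$ by attaching $2$-handles, and $\pi_1(N)$ is a quotient of $\pi_1(V\setminus \nu(c))=\Z^2$.

Let $\alpha_i$ and $\beta_i$ be the two core curves of $T^i$. Both are copies of $\Phi(a)$. Push $\alpha_i$ off $\Sigma$ in the direction of decreasing $I$-coordinate. Push $\beta_i$ off $\Sigma$ inside $\{\frac12\}\times V$, to the side specified in (T1), and then move it down as well. By (T1), as the two curves descend we can isotope them into different halves of $V^i$. There we cap them with the disks from Lemma~\ref{lem:immersed}.

This produces immersed disks $f_i$ and $h_i$ in $N$, bounded by push-offs of $\alpha_i$ and $\beta_i$. The $2n$ disks are mutually disjoint, the framings induced by $\Sigma$ extend over them, and $\mu(h_i)=0$.

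Let $R_i$ be the normal circle bundle of $\Sigma$ restricted to $\beta_i$, pushed slightly into $N$. It is a torus that meets $f_i$ in one point, lying over $\alpha_i\cap\beta_i$, and misses the other $f_j$. We may assume that $\del h_i\subset R_i$. Cut $R_i$ along $\del h_i$ and glue in two parallel copies of $h_i$. The result is a framed immersed sphere $g_i$. The spheres $g_i$ are mutually disjoint, and $f_i$ meets $g_j$ in exactly $\delta_{ij}$ points.

Let $m\in\pi_1(N)$ be the meridian of $\Sigma$. A double point of $h_i$ with signed group element $w$ gives four double points of $g_i$, and their total contribution is $(1-m)\,w\,(1-m^{-1})$. As $\pi_1(N)$ is abelian, we get
\[
\mu(g_i)=(1-m)(1-m^{-1})\,\mu(h_i)=0 .
\]
Since $g_i$ is framed, $\lambda(g_i,g_i)=0$ as well.

By Theorem~\ref{thm:FQ}, the curves $\alpha_i$ bound disjoint, locally flat disks in the complement of $\Sigma$, over which their surface framings extend. Surgery on $\Sigma$ along these disks yields a locally flat annulus from $c$ to $P_n$.
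\end{proof}

\section{Cobordisms}\label{sec:cobordisms}

In this section $L$ is a lens space with $|\pi_1(L)|=p\geq 2$. A \emph{core} of $L$ is the core of one of the solid tori in a genus one Heegaard splitting. Homology cobordisms are taken with integer coefficients.

\subsection{Quotients of invariant surfaces}
The following lemma is standard, and it holds in both the smooth and the locally linear category; compare \cite{BM} and \cite[Lemma 6.7]{MW}.

\begin{lemma}\label{lem:quotient}
Let $\tK$ be a freely $p$-periodic knot with quotient $K\subset L$.

$(a)$ Suppose that $\tK$ bounds an invariant surface $\tS$ in a homology ball. Then $\tS$ has genus $pg$ for some integer $g$. Moreover, there are a lens space $L'$ with $|\pi_1(L')|=p$, a core $U'\subset L'$, and a homology cobordism from $L'$ to $L$ that contains a cobordism of genus $g$ from $U'$ to $K$.

$(b)$ Suppose that $\tS$ is an invariant cobordism between two freely periodic knots in a homology $I\times S^3$, and that the action extends the given one on both ends. Then $\tS$ has genus $pg$, and its quotient is a cobordism of genus $g$ in a homology cobordism from $L$ to $L$.
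\end{lemma}

\begin{proof}
(a) Let $\ell$ be a prime dividing $p$. The fixed set of the subgroup of order $\ell$ is a closed submanifold of the interior of the homology ball. By Smith theory it is $\Z/\ell$-acyclic, so it is a point. As $\Z/p$ is abelian, this point is fixed by the whole group, and hence it is the same for all $\ell$. The action is free away from this point.

Remove an invariant ball around the fixed point, on which the action is linear, and call the result $\tW$. Its quotient $W$ is a cobordism from a lens space $L'$ to $L$. The homology of $\tW$ relative to either end vanishes. By the Cartan--Leray spectral sequence, the same is true of $W$.

The group preserves the orientation of $\tS$, since it preserves that of $\tK$. The class of $K$ is nonzero in $H_1(W)\cong H_1(L)$, so $\tS$ must pass through the fixed point. Near that point $\tS$ is an invariant plane, whose link covers a core $U'$ of $L'$. Thus $\tS\cap\tW$ is a $p$-fold cover of a cobordism from $U'$ to $K$. Comparing Euler characteristics gives the claim about the genus.

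(b) Smith theory, applied relative to one end, shows that the action is free. The rest follows as in (a).
\end{proof}

Conversely, let $\tU$ be an invariant great circle, and let $U\subset L$ be its image, which is a core. A cobordism of genus $g$ from $U$ to $K$ in $I\times L$ lifts to $I\times S^3$. Capping the lift with the flat disk bounded by $\tU$, we get a surface of genus $pg$ in $B^4$ that is invariant under the linear action.

\subsection{Caps}

\begin{definition}
A \emph{cap} for a knot $K\subset L$ is a pair $(Z,\Delta)$, where $Z$ is a smooth, compact, simply connected $4$-manifold with $\del Z=-L$, and $\Delta\subset Z$ is a smooth, properly embedded disk with boundary $K$.
\end{definition}

Since $H_2(Z,\del Z;\Q)\cong H_2(Z;\Q)$, the disk has a self-intersection number $[\Delta]^2\in\Q$. The disk also determines a framing of $K$. For a pattern $P$, we write $P_\Delta(K)\subset L$ for the satellite formed with this framing.

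\begin{lemma}\label{lem:caps}
Let $K\subset L$ be a knot.
\begin{enumerate}[(a)]
\item There is a cap for $K$ with $Z$ negative definite.
\item If $K$ is a core, there is a negative definite cap with $-1<[\Delta]^2<0$.
\item If $m$ is prime to $p$, there is a cap for which $[\Delta]$ is divisible by $m$ in $H_2(Z,\del Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (b). Write $-L$ as $-p/q$ surgery on an unknot, with $0<q<p$, in such a way that $K$ is a meridian of that unknot. Expand $p/q$ as a continued fraction $[a_1,\dots,a_k]$ with all $a_i\geq2$. Let $Z$ be the linear plumbing with weights $-a_1,\dots,-a_k$, which is negative definite. Then $K$ bounds a fiber $\Delta$ of the first disk bundle. The number $[\Delta]^2$ is the first diagonal entry of the inverse of the intersection matrix, and this equals $-q/p$.

For (a), take the same plumbing. Any knot in its boundary bounds an immersed disk, and we remove the double points by blowing up.

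For (c), note that the map $H_2(Z,\del Z)\to H_1(\del Z)=\Z/p$ is onto. Hence there is a class that is divisible by $m$ and has boundary $[K]$. Since $Z$ is simply connected, this class is represented by an immersed disk bounded by $K$. A double point can be removed without changing the homology class, by taking the connected sum with $\mathbb{CP}^2$ or $\overline{\mathbb{CP}}{}^2$ according to its sign.
\end{proof}

We now fix the following data:
\begin{itemize}
\item a knot $K\subset L$ with a cap $(Z,\Delta)$;
\item a knot $K'$ in a lens space $L'$, with a cap $(Z',\Delta')$ for $K'\subset -L'$, so that $\del Z'=L'$;
\item a pattern $P$ of winding number one;
\item a homology cobordism $W$ from $L'$ to $L$, containing a cobordism $\Sigma$ of genus $g$ from $K'$ to $P_\Delta(K)$.
\end{itemize}
The tubular neighborhood $B=\nu(\Delta)\subset Z$ is a $4$-ball. Define
\[
X=Z'\cup_{L'} W\cup_L\,\overline{Z\setminus B},\qquad S=\Delta'\cup\Sigma .
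\]

\begin{lemma}\label{lem:glue}
We have $\del X=S^3$ and $H_1(X)=0$, and $S\subset X$ is a surface of genus $g$ with boundary $P(O)$. The rational intersection form of $X$ is the sum of those of $Z$ and $Z'$, and
\[
[S]^2=[\Delta]^2+[\Delta']^2 .
\]
If $m$ is prime to $p$, and both $[\Delta]$ and $[\Delta']$ are divisible by $m$, then so is $[S]$.
\end{lemma}

\begin{proof}
The boundary of $X$ is the sphere $-\del B$. It is the union of $\nu(K)$, oriented as a subset of $L$, and the solid torus $\Delta\times S^1$. The framing curve of $K$ bounds a disk in the second solid torus. Thus the inclusion $\nu(K)\subset\del X$ is the standard inclusion $V\subset S^3$, and it takes $P_\Delta(K)$ to $P(O)$.

The manifold $X$ is the complement of a ball in the closed manifold $\widehat X=Z'\cup W\cup Z$. The Mayer--Vietoris sequence shows that $H_1(\widehat X)=0$. Since $W$ has the homology of $L$, it also shows that restriction gives an isomorphism
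\[
H^2(\widehat X;\Lambda)\cong H^2(Z';\Lambda)\oplus H^2(Z;\Lambda)
\]
for $\Lambda=\Q$ and for $\Lambda=\Z/m$. When $\Lambda=\Q$, this splitting is orthogonal.

Close up $S$ by a surface in $B$. Because $P$ has winding number one, this surface represents $\pm[\Delta]$ in $H_2(Z,\del Z)$. Hence the Poincar\'e dual of $[S]$ restricts, up to sign, to the duals of $[\Delta']$ and $[\Delta]$. The last two claims follow by taking $\Lambda=\Q$ and $\Lambda=\Z/m$.
\end{proof}

\subsection{Genus bounds}
We recall two inequalities for a connected surface $S$ of genus $g$ in a compact $4$-manifold $X$, where $\del X=S^3$, $H_1(X)=0$, and $\del S$ is a knot $J$.

If $X$ is smooth and negative definite and $S$ is smooth, Ozsv\'ath and Szab\'o \cite{OS} proved that
\begin{equation}\label{eq:OS}
2\tau(J)+\bigl|[S]\bigr|+[S]^2\leq 2g .
\end{equation}
Here $|[S]|$ is the $\ell^1$-norm of $[S]$ in a basis that diagonalizes the intersection form.

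If $S$ is locally flat and $[S]$ is divisible by a prime $m$, then for $0<r<m$ and $\omega=e^{2\pi i r/m}$ we have
\begin{equation}\label{eq:sig}
\Bigl|\sigma_\omega(J)+\sigma(X)-\frac{2r(m-r)}{m^2}[S]^2\Bigr|\leq b_2(X)+2g .
\end{equation}
This is due to Viro and Gilmer \cite{Viro,Gil}; see \cite{CN} for the topological category.

\begin{proposition}\label{prop:bounds}
Consider the data fixed before Lemma~\ref{lem:glue}.

$(a)$ If $W$ and $\Sigma$ are smooth and both caps are negative definite, then
\[
g\geq\tau(P(O))+\tfrac12\bigl([\Delta]^2+[\Delta']^2\bigr).
\]

$(b)$ If in addition $[\Delta]^2$ and $[\Delta']^2$ both lie in $(-1,0)$, then $g\geq\tau(P(O))$.

$(c)$ Let $m$ be an odd prime not dividing $p$, and put $\omega=e^{\pi i(m-1)/m}$. Suppose that $W$ is topological, $\Sigma$ is locally flat, and $[\Delta]$ and $[\Delta']$ are divisible by $m$. Then
\[
2g\geq|\sigma_\omega(P(O))|-C,
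\]
where $C$ depends only on $m$ and the two caps.
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{eq:OS} and Lemma~\ref{lem:glue}. In the situation of (b), the number $[S]^2$ is an integer in the interval $(-2,0)$, so it equals $-1$. Then $|[S]|=1$, and \eqref{eq:OS} reads $\tau(P(O))\leq g$. Part (c) follows from \eqref{eq:sig}, because $\sigma(X)$, $b_2(X)$ and $[S]^2$ are determined by the caps.
\end{proof}

\section{Properties and applications}\label{sec:app}

\subsection{The equivariant slice genus}
Suppose that $K\subset L$ has connected preimage $\tK\subset S^3$. Then the preimage of $\nu(K)$ is the $p$-fold cover of $\nu(K)$. For any framing of $K$, Proposition~\ref{prop:patterns}(a) therefore gives a ribbon concordance from $\tK$ to the preimage of $P_n(K)$. If $p$ is even, the same holds for $Q_n(K)$. When $K=U$, the knot $\tK=\tU$ is the unknot, so these preimages are ribbon knots.

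\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(Z,\Delta)$ be the cap for $U$ constructed in Lemma~\ref{lem:caps}(b), and define
\[
K_n=(P_n)_\Delta(U)\subset L .
\]
Its preimage $\tK_n$ is an invariant ribbon knot. By Theorem~\ref{thm:pattern}, there are a locally flat concordance and a smooth cobordism of genus $n$ from $U$ to $K_n$ in $I\times L$. Hence $\gsetop(\tK_n)=0$ and $\gse(\tK_n)\leq pn$.

Suppose that $\tK_n$ bounds a smooth invariant surface of genus $pg$ in a homology ball. Lemma~\ref{lem:quotient}(a) gives a cobordism of genus $g$ from a core $U'\subset L'$ to $K_n$. Choose a cap for $U'\subset -L'$ by Lemma~\ref{lem:caps}(b). Proposition~\ref{prop:bounds}(b) then gives $g\geq\tau(P_n(O))=n$. Therefore
\[
pn\leq\geqv(\tK_n)\leq\gse(\tK_n)\leq pn. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Fix an odd prime $m$ that does not divide $p$, and a cap $(Z,\Delta)$ for $U$ as in Lemma~\ref{lem:caps}(c). The preimage of $(Q_k)_\Delta(U)$ is a ribbon knot, since $p$ is even. Its topological equivariant slice genus has the form $p\gamma_k$, for an integer $0\leq\gamma_k\leq k$.

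Up to diffeomorphism, only finitely many pairs $(L',U')$ can arise in Lemma~\ref{lem:quotient}(a). For each of them, fix a cap for $U'\subset-L'$ as in Lemma~\ref{lem:caps}(c). The number $\omega=e^{\pi i(m-1)/m}$ satisfies $|1-\omega|\geq\sqrt3$. Hence Propositions~\ref{prop:bounds}(c) and \ref{prop:patterns}(b) give
\[
2\gamma_k\geq 2k-C
\]
for a constant $C$ that does not depend on $k$.

We have $\gamma_0=0$. We also have $|\gamma_{k+1}-\gamma_k|\leq1$, because $Q_k$ and $Q_{k+1}$ cobound a surface of genus one in $I\times V$. An unbounded sequence with these two properties takes every nonnegative integer value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Let $K\subset L$ be the quotient of $\tK$. By Lemma~\ref{lem:caps}(a), there are negative definite caps $(Z,\Delta)$ for $K\subset L$ and $(Z',\Delta')$ for $K\subset -L$. Let $\tK^{(n)}$ be the preimage of $(P_n)_\Delta(K)$. Parts (a) and (b) follow from Theorem~\ref{thm:pattern}(a) and (c). Part (c) follows from Lemma~\ref{lem:quotient}(b) and Proposition~\ref{prop:bounds}(a), with
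\[
C=-\tfrac p2\bigl([\Delta]^2+[\Delta']^2\bigr).
\]
Finally, the least genus of an invariant cobordism from $\tK$ to $\tK^{(n)}$ is finite, unbounded in $n$, and depends only on the equivariant concordance class of $\tK^{(n)}$. So there are infinitely many such classes.
\end{proof}

\begin{remark}
The patterns also give examples for rotations. Take the $p$-fold cover of $S^3$ branched along the core of $S^3\setminus V$. By Theorem~\ref{thm:pattern}, the preimage of $P_n(O)$ is a ribbon knot of cyclic period $p$. It is topologically equivariantly slice, and its quotient has smooth slice genus $n$.
\end{remark}

\subsection{Relation to the $s$-invariant in $\RP^3$}
We need three properties of the invariant of Manolescu and Willis \cite[Theorem 1.2 and Section 4.3]{MW}. Here $mK$ denotes the mirror of $K$.
\begin{enumerate}[(S1)]
\item If $\Sigma\subset I\times\RP^3$ is a connected cobordism between nonempty links $\Lambda_0$ and $\Lambda_1$, then $s(\Lambda_1)-s(\Lambda_0)\geq\chi(\Sigma)$.
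\item If $J$ is a knot in a ball disjoint from a link $\Lambda$, then $s(\Lambda\sqcup J)=s(\Lambda)+s(J)-1$, where $s(J)$ is Rasmussen's invariant.
\item For a knot $K$ we have $s(mK)=-s(K)$. Also, $s(U)=0$ for $U=\RP^1$.
\end{enumerate}

Let $Z$ be the disk bundle over $S^2$ with Euler number $-2$. Let $H_{b+1,b}\subset\del Z=\RP^3$ be the boundary of $2b+1$ fibers, with $b+1$ of them oriented one way and $b$ the other way. This link is the projective closure of the positive half twist on $2b+1$ strands. In his work on \cite[Conjecture 6.9]{MW}, Ren \cite{Ren} computed the $s$-invariants of such closures when the numbers of strands in the two directions are equal or nearly equal. The case we need is
\begin{equation}\label{eq:Ren}
s(H_{b+1,b})=-2b\qquad\text{for all } b\geq0 .
\end{equation}
This formula is not used anywhere else in the paper.

\begin{proof}[Proof of Theorem~\ref{thm:s}]
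There is a cobordism of genus $n$ from $K_n$ to $U$, so $s(K_n)\leq 2n$ by (S1) and (S3). It remains to prove the opposite inequality.

For $p=2$, the cap that defines $K_n$ consists of the disk bundle $Z$ and a fiber $\Delta$. Put $B=\nu(\Delta)$ and $J=P_n(O)$. The knot $K_n$ lies in $\del Z\cap\del B$. Viewed in $\del Z=-L$, it is $mK_n$. Viewed in $\del B$, it is $mJ$, by Lemma~\ref{lem:glue}.

Let $S_0\subset Z$ be the zero section, and choose a small ball $B'$ in the interior of $B$, disjoint from $S_0$. The region between $\del B'$ and $\del B$ is a product. It therefore contains an annulus $A$ from $mK_n\subset \del Z$ to a copy of $mJ$ in $\del B'$, and we make $A$ transverse to $S_0$. The union of $A$ with a surface in $B'$ represents $\pm[\Delta]$. Hence $A$ meets $S_0$ in $b+1$ points of one sign and $b$ points of the other, for some $b\geq0$.

Remove from $Z$ a small tubular neighborhood of $S_0$, the ball $B'$, and a tube that joins the two and misses $A$. What remains of $Z$ is diffeomorphic to $I\times\RP^3$. What remains of $A$ is a connected surface of Euler characteristic $-(2b+1)$. If we identify both ends with $\del Z$, this surface is a cobordism from $mK_n$ to $H_{b+1,b}\sqcup mJ$, up to reversing the orientations of all components of $H_{b+1,b}$. Such a reversal does not change $s$. By (S1)--(S3) and \eqref{eq:Ren},
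\[
\bigl(-2b-s(J)-1\bigr)+s(K_n)\geq-(2b+1).
\]
Thus $s(K_n)\geq s(J)=2n$.
\end{proof}

\begin{corollary}
For all integers $u$ and $v$ there is a homologically essential knot $K\subset\RP^3$ with $s(K)=2u$ and $s(\tK)=4v$.
\end{corollary}

\begin{proof}
The knots $K_n$ and their mirrors settle the case $v=0$. The connected sum with a knot $J\subset S^3$ adds $s(J)$ to $s(K)$, by \cite[Theorem 1.5]{MW}, and it adds $2s(J)$ to $s(\tK)$.
\end{proof}

\subsection{Open problems}
We have proved Theorem~\ref{thm:top} only for even $p$. For odd $p$ the first part of the construction needs three colors, and the resulting patterns $P_n$ are topologically trivial.

\begin{question}
For odd $p$, is there a freely $p$-periodic slice knot that is not topologically equivariantly slice?
\end{question}

By Lemma~\ref{lem:quotient}, a freely periodic knot can bound an invariant surface only if its quotient is homologous to a core in a suitable homology cobordism. All our slice examples have this property.

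\begin{question}
Is there a freely periodic slice knot that bounds no invariant orientable surface at all?
\end{question}

Finally, Theorem~\ref{thm:every} shows that the map from equivariant concordance classes to ordinary concordance classes has infinite fibers over its image. It says nothing about that image.

\begin{question}
For a given free action of $\Z/p$ on $S^3$, which smooth concordance classes contain an invariant knot?
\end{question}

\end{document}
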